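\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Duality and the optimal Morse inequality for currents]{Duality and the optimal Morse inequality for closed positive currents on a compact K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best lower bound for the volume of a difference of two nef classes $\alpha,\beta$ on a compact K\"ahler manifold in terms of their intersection numbers. It exceeds the bound in the transcendental Morse inequality of Witt Nystr\"om and Tosatti as soon as $(\alpha^{n-1}\cdot\beta)$ and $(\alpha^{n-2}\cdot\beta^2)$ are positive, and it is attained for every log-concave sequence of positive rational intersection numbers. We prove it more generally for closed positive currents and their non-pluripolar products, and we extend the duality between the pseudoeffective and the movable cone from cohomology classes to currents. Along the way we establish the Alexandrov-Fenchel inequality for non-pluripolar products, and we settle the equality case in their log-concavity.
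\end{abstract}

\maketitle

\section{Introduction}

In \cite{BDPP} Boucksom, Demailly, P\u aun and Peternell asked whether intersection numbers can decide if a cohomology class contains a closed positive current. In this paper we answer the same question for currents with prescribed singularities, and we find the optimal form of the volume estimate behind it.

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n\geq 2$, and \emph{positive current} is short for closed positive $(1,1)$-current. The classes of positive currents form the pseudoeffective cone $\mathcal E\subset H^{1,1}(X,\R)$. The movable cone $\mathcal M\subset H^{n-1,n-1}(X,\R)$ is the smallest closed convex cone containing the push-forwards of products of $n-1$ K\"ahler classes on modifications of $X$.

The following theorem was conjectured in \cite{BDPP}, where the algebraic case was proved. It is due to Witt Nystr\"om \cite{WN} for $X$ projective, and to Tosatti \cite{Tos} in general.

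\begin{thm}\label{known}
The cones $\mathcal E$ and $\mathcal M$ are dual, and any two nef classes $\alpha,\beta$ satisfy
\begin{equation}\label{morse}
\vol(\alpha-\beta)\geq(\alpha^n)-n(\alpha^{n-1}\cdot\beta).
\end{equation}
\end{thm}

Two questions remain. The Morse inequality \eqref{morse} uses only two of the $n+1$ intersection numbers of $\alpha$ and $\beta$, and it is not sharp even for proportional classes, so one can ask for the true lower bound. One can also ask how singular the currents produced by Theorem \ref{known} can be required to be.

For the second question we need intersection numbers that see singularities. Given positive currents $T_1,\dots,T_n$ we put
$$(T_1\cdots T_n):=\int_X\langle T_1\wedge\dots\wedge T_n\rangle,$$
where $\langle\,\cdot\,\rangle$ is the non-pluripolar product of \cite{BEGZ}. This extends multilinearly to the vector space $\mathcal C$ of differences of positive currents. We call a positive current \emph{diffuse} if it puts no mass on pluripolar sets, and we let $\mathcal V\subset\mathcal C$ be the span of the diffuse currents. The space $\mathcal V$ contains all smooth closed real $(1,1)$-forms, and every element of $\mathcal C$ has the same intersection numbers as some element of $\mathcal V$ (Lemma \ref{order}).

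\begin{definition}
A current $D\in\mathcal C$ is \emph{effective} if $D+dd^cg\geq0$ for some $g\in L^1(X)$ which is bounded from above. It is \emph{pseudoeffective} if $D+\e\omega$ is effective for all $\e>0$. When $D$ is effective there is a least singular current $Q_D$ of the form $D+dd^cg\geq 0$ with $g$ bounded from above, and we put $\vol(D):=(Q_D^n)$. Otherwise we put $\vol(D):=0$.
\end{definition}

Thus $T-S$ is effective iff one can add a positive current to $S$ so as to get a current which is cohomologous to $T$ and at least as singular as $T$. For smooth $D$ the bound on $g$ is automatic, and we recover the usual notions for the class of $D$.

Our first result is the duality theorem in the infinite dimensional space $\mathcal V$.

\begin{mainthm}\label{A}
For $D\in\mathcal V$ the following are equivalent:
\begin{itemize}
\item[(i)] $D$ is pseudoeffective;
\item[(ii)] $(D\cdot R_1\cdots R_{n-1})\geq0$ for all positive currents $R_1,\dots,R_{n-1}$;
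\item[(iii)] $(D\cdot R^{n-1})\geq0$ for all positive currents $R$.
\end{itemize}
\end{mainthm}

The implication (i)$\Rightarrow$(ii) is the monotonicity theorem for non-pluripolar masses \cite{WN2,DDL1}, so Theorem \ref{A} is a converse to that theorem. The duality of $\mathcal E$ and $\mathcal M$ is the case of smooth $D$ (Remark \ref{smooth}). One cannot replace $\mathcal V$ by $\mathcal C$: if $Y$ is a hypersurface then $-[Y]$ satisfies (ii) but not (i).

We turn to the volume estimate. For $s_0\geq0$ and $s_1,s_2>0$ let
$$M(s_0,s_1,s_2):=s_0-\frac{s_1^2}{s_2}\left(1-\Big(1-\frac{s_2}{s_1}\Big)_+^n\right),$$
where $x_+:=\max(x,0)$. This extends continuously to $[0,\infty)^3$, with the value $s_0-ns_1$ when $s_1s_2=0$. By Bernoulli's inequality $M(s_0,s_1,s_2)>s_0-ns_1$ in all other cases.

\begin{mainthm}\label{B}
\begin{itemize}
\item[(i)] Let $T$ and $S$ be positive currents with $S$ diffuse, let $s_k:=(T^{n-k}\cdot S^k)$, and assume that $s_0>0$. Then
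$$M(s_0,s_1,s_2)_+\ \leq\ \vol(T-S)\ \leq\ s_0\Big(1-\frac{s_1}{s_0}\Big)_+^n.$$
\item[(ii)] The same bounds hold for $\vol(\alpha-\beta)$ if $\alpha,\beta$ are nef classes, $s_k:=(\alpha^{n-k}\cdot\beta^k)$ and $s_0>0$.
\item[(iii)] Let $s_0,\dots,s_n$ be any log-concave sequence of positive rational numbers. Then each of the two bounds is attained by a pair of nef classes on a projective manifold with $(\alpha^{n-k}\cdot\beta^k)=s_k$ for all $0\leq k\leq n$.
\end{itemize}
\end{mainthm}

The upper bound is a direct consequence of log-concavity; the point is the lower bound. The intersection numbers of two nef classes always form a limit of sequences as in (iii). Hence $M_+$ is the largest continuous function of $s_0,\dots,s_n$ which bounds $\vol(\alpha-\beta)$ from below, and the numbers $s_3,\dots,s_n$ are of no further help. Replacing $\beta$ by $t\beta$ we see that, when $s_2>0$, the class $\alpha-t\beta$ is big for
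$$0\leq t<\frac{s_1}{s_2}\left(1-\Big(1-\frac{s_0s_2}{s_1^2}\Big)^{1/n}\right).$$
This exceeds the threshold $s_0/(ns_1)$ given by \eqref{morse} by a factor which can be as large as $n$.

Darvas-Di Nezza-Lu \cite{DDL2} proved the log-concavity inequality $(T^{n-1}\cdot S)^n\geq(T^n)^{n-1}(S^n)$, conjectured in \cite{BEGZ}. Theorem \ref{B} tells us when it is an equality.

\begin{corB}
Let $T,S$ be diffuse positive currents with $(T^n)=(S^n)>0$. Then $(T^{n-1}\cdot S)=(T^n)$ iff $T$ and $S$ are cohomologous, say $T=\theta+dd^c\phi$ and $S=\theta+dd^c\psi$, and
$$\big((\theta+dd^c\max(\phi,\psi))^n\big)=(T^n).$$
\end{corB}

In the language of \cite{DDL1}, the last condition says that $\phi$ and $\psi$ have the same model potential.

The key estimate behind these results is the following.

\begin{prop}\label{key}
Let $T=\theta+dd^c\phi$ and $S=\eta+dd^c\psi$ be positive currents, where $\theta$ is smooth, $\eta$ is a K\"ahler form and $\phi\leq\psi+O(1)$. Then
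$$\vol(T-S)\geq(T^n)-n(T^{n-1}\cdot S).$$
\end{prop}

Its proof combines envelopes with Perron's method, and does not use Theorem \ref{known}. From it we deduce orthogonality and differentiability in $\mathcal V$.

\begin{mainthm}\label{C}
Let $D\in\mathcal V$ be effective.
\begin{itemize}
\item[(i)] We have $\vol(D)=(Q_D^{n-1}\cdot D)$.
\item[(ii)] If $\vol(D)>0$ and $G\in\mathcal V$, then $t\mapsto\vol(D+tG)$ is $C^1$ near $0$, with
$$\frac{d}{dt}\bigg|_{t=0}\vol(D+tG)=n\,(Q_D^{n-1}\cdot G).$$
\end{itemize}
\end{mainthm}

To get from Theorem \ref{C} to the optimal bound we need more than log-concavity, namely the Alexandrov-Fenchel inequality for currents.

\begin{mainthm}\label{D}
For any positive currents $T_1,\dots,T_n$ we have
$$(T_1\cdot T_2\cdot T_3\cdots T_n)^2\geq(T_1^2\cdot T_3\cdots T_n)(T_2^2\cdot T_3\cdots T_n).$$
\end{mainthm}

The K\"ahler assumption is used throughout. We do not settle the Morse inequalities conjectured in \cite[Conj. 10.1]{BDPP} for arbitrary compact complex manifolds.

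\subsection{Related work}

For line bundles \eqref{morse} is the classical algebraic Morse inequality. Popovici \cite{Pop}, improving on Xiao \cite{Xiao}, showed on any compact K\"ahler manifold that $\alpha-\beta$ is big if the right hand side of \eqref{morse} is positive. Witt Nystr\"om's proof of Theorem \ref{known} uses envelopes which acquire a pole along an ample divisor. Tosatti's proof uses mass concentration on a Lebesgue null set and the Hahn-Banach theorem. Analogues for Hessian equations have since appeared in \cite{H1,H2}. Liu-Ma-Marinescu-Qin \cite{LMMQ} proved the strong Morse inequality on projective manifolds, and on K\"ahler manifolds under a nonvanishing hypothesis. That inequality bounds the volume of a class by an integral depending on a smooth representative, rather than by intersection numbers.

The passage from a first order estimate to orthogonality, differentiability and duality goes back to \cite{BDPP,BFJ} and to Boucksom's appendix to \cite{WN}, and we follow that scheme. The idea of integrating a concavity bound for the derivative of the volume is due to Diskant \cite{Dis}, and was brought to algebraic geometry by Boucksom-Favre-Jonsson \cite{BFJ}. Together with \cite{Tos}, their argument gives the lower bound of Theorem \ref{B}(ii) with $s_2$ replaced by $s_1(s_n/s_1)^{1/(n-1)}$. This number is at most $s_2$, and vanishes unless $\beta$ is big. For classes our improvement comes from a sharper concavity bound. The extremal examples are truncations of the simplices used by Shephard \cite{She} and Huh \cite{Huh} to realize log-concave sequences.

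For currents the closest result we know is a lemma of Darvas-Di Nezza-Lu \cite[Lem. 4.3]{DDL3}. It subtracts from $T$ a multiple of a less singular current in the same class, provided that the two masses are close, and our way of controlling a decreasing family of envelopes by the mass of a contact set is taken from there. Envelopes of supersolutions were studied in \cite{GLZ}, and a scalar trace equation is used to bound volumes in \cite{LMMQ}. Currents which are well approximated by currents with analytic singularities can be studied through b-divisors \cite{DF,Xia}. In general, however, non-pluripolar masses are not determined by Lelong numbers on modifications \cite{DX}, so that approach does not cover our results.

For nef classes Theorem \ref{D} is the Khovanskii-Teissier inequality. Our proof adapts the Hodge theoretic argument (see e.g. \cite{Gro}), using the cut-off functions familiar from complete K\"ahler manifolds.

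\section{Preliminaries}

\subsection{Non-pluripolar products}

Let $\theta$ be a smooth closed real $(1,1)$-form. For a $\theta$-psh function $u$ we write $\theta_u:=\theta+dd^cu$. A function is quasi-psh if it is $A\omega$-psh for some $A$. An inequality between quasi-psh functions which holds almost everywhere holds everywhere. Differences of quasi-psh functions are defined outside a pluripolar set and are quasi-continuous. They form a vector space which is stable under $\max$ and $\min$.

All wedge products of positive currents below are non-pluripolar products, and we mostly drop the brackets. By \cite{BEGZ} they are closed, positive, symmetric and multilinear, and they put no mass on pluripolar sets. They are also local in the plurifine topology: if the potentials of two such products agree on a set $\{u>v\}$, with $u,v$ quasi-psh, then the products agree on that set. With a single factor, $\langle\theta_u\rangle=\one_{\{u>-\infty\}}\theta_u$.

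We will use the monotonicity theorem \cite[Thm. 1.1]{DDL1}, which extends \cite{WN2}.

\begin{thm}\label{mono}
If $u_i,v_i$ are $\theta^i$-psh and $u_i\leq v_i+O(1)$ for $1\leq i\leq n$, then
$$(\theta^1_{u_1}\cdots\theta^n_{u_n})\leq(\theta^1_{v_1}\cdots\theta^n_{v_n}).$$
\end{thm}

The next statement reduces, by locality and truncation of local potentials, to the Bedford-Taylor convergence theorem for bounded functions (see \cite{BT} and \cite[Thm. 4.26]{GZ17}).

\begin{thm}\label{conv}
For $1\leq i\leq n$ let $u_i^j$ be $\theta^i$-psh functions decreasing to a $\theta^i$-psh function $u_i$. Let $h_j,h$ be uniformly bounded quasi-continuous functions with $h_j\to h$ in capacity. Assume that for some $k$ we have $u_i^j>-k$ on $\{h_j\neq0\}$ and $u_i>-k$ on $\{h\neq0\}$, for all $i,j$. Then
$$\int_Xh_j\,\theta^1_{u_1^j}\wedge\dots\wedge\theta^n_{u_n^j}\longrightarrow\int_Xh\,\theta^1_{u_1}\wedge\dots\wedge\theta^n_{u_n}.$$
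\end{thm}

To produce such weights we fix a smooth nondecreasing function $\chi$ which equals $0$ on $[-\infty,-2]$ and $1$ on $[-1,\infty)$.

Given a function $f$ we let $P_\theta(f)$ be the largest $\theta$-psh function which is $\leq f$ outside a pluripolar set, when there is one. We need three facts about contact sets. For (a) see \cite{GLZ} and \cite[\S2]{DDL4}, for (b) see \cite[\S4]{DDL3}, and (c) is the main theorem of \cite{DT}.

\begin{thm}\label{contact}
Assume that the class of $\theta$ is big.
\begin{itemize}
\item[(a)] If $f$ is quasi-continuous and $u=P_\theta(f)$ exists, then $\theta_u^n$ is carried by $\{u=f\}$.
\item[(b)] If $u\leq v$ are $\theta$-psh, then $\one_{\{u=v\}}\theta_u^n\leq\one_{\{u=v\}}\theta_v^n$.
\item[(c)] If $u$ is $\theta$-psh, $f$ is smooth and $u\leq f$, then $\one_{\{u=f\}}\theta_u^n=\one_{\{u=f\}}(\theta+dd^cf)^n$.
\end{itemize}
\end{thm}

\subsection{Effective currents}

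Any $D\in\mathcal C$ can be written as $\theta+dd^cf$, where $f=\phi-\psi$ and $\phi,\psi$ are quasi-psh. It is effective iff there is a $\theta$-psh function $u$ with $u+\psi\leq\phi$. Such functions satisfy $\int u\,\omega^n\leq\int f\omega^n$, so they are uniformly bounded from above. The usc regularization of their supremum satisfies the same inequality. Hence $P_\theta(f)$ exists, and we may take $Q_D=\theta+dd^cP_\theta(f)$. If $D$ is positive then $Q_D=D$.

We write $D\preceq D'$ if $D'-D$ is effective. This relation is transitive and can be added, since the effective currents form a convex cone.

\begin{lem}\label{order}
Let $D,D'\in\mathcal C$ and let $R,R_1,\dots,R_{n-1}$ be positive currents.
\begin{itemize}
\item[(a)] If $D\preceq D'$ then $(D\cdot R_1\cdots R_{n-1})\leq(D'\cdot R_1\cdots R_{n-1})$.
\item[(b)] We have $-A\omega\preceq D\preceq A\omega$ for large $A$.
\item[(c)] If $D$ is effective then $Q_D\preceq D$. If $R\preceq D$ then $D$ is effective and $R\preceq Q_D$. In particular $D\preceq D'$ implies $\vol(D)\leq\vol(D')$.
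\item[(d)] We have $(R\cdot R_1\cdots R_{n-1})=(\langle R\rangle\cdot R_1\cdots R_{n-1})$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), $D'-D$ is the sum of a positive current and $dd^c(v-u)$ for some $A\omega$-psh functions $u\leq v$, so Theorem \ref{mono} applies. For (b), note that $A\omega+D+dd^c\psi\geq0$ for large $A$, and argue likewise for $-D$. The first claim in (c) holds since $P_\theta(f)\leq f$. If $R':=D-R+dd^cg\geq0$ with $g$ bounded from above, then $R+R'=D+dd^cg$ is positive and at least as singular as $Q_D$, so $R\preceq Q_D$. The claim about volumes follows by taking $R=Q_D\preceq D'$ and applying (a) to one factor at a time. In (d), the positive current $N:=R-\langle R\rangle$ is carried by a pluripolar set, so $(N\cdot\omega^{n-1})=0$. By (a) and (b) we get $(N\cdot R_1\cdots R_{n-1})=0$.
\end{proof}

\section{Envelopes and supersolutions}\label{env}

The envelope $P_\gamma(F)$ is defined from below, as a supremum of $\gamma$-psh functions. We want to approach it from above by bounded functions whose Monge-Amp\`ere measures we can control.

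Let $\gamma$ be a smooth closed real $(1,1)$-form and let $F:X\to[-\infty,0]$ be usc. A smooth function $q$ on an open set is a \emph{barrier} if $\gamma+dd^cq$ has a negative eigenvalue at every point. A continuous function $w:X\to\R$ is a \emph{supersolution} for $(\gamma,F)$ if every point of $\{w\leq F\}$ has a neighbourhood in which $w$ is the minimum of finitely many barriers.

\begin{lem}\label{perron}
There is a decreasing sequence of supersolutions $w_j$ whose limit $w$ satisfies $w\leq F$ and is either $\gamma$-psh or identically $-\infty$.
\end{lem}

\begin{proof}
Every continuous function $>F$ is a supersolution. So is the minimum of two supersolutions. Indeed, near a point where the two functions differ the minimum is one of them, and at a point where they agree and are $\leq F$ both are locally minima of barriers. Let $w$ be the infimum of all supersolutions. It is usc, and $w\leq F$ because $F$ is usc. Since $X$ is second countable, $w$ is the infimum of countably many supersolutions, and hence the limit of a decreasing sequence $w_j$ of supersolutions.

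By the viscosity characterization of psh functions \cite[Prop. 1.3]{EGZ} it remains to rule out the following situation: $q$ is smooth near $x$, the function $w-q$ has the local maximum $0$ at $x$, and $\gamma+dd^cq$ has a negative eigenvalue at $x$. After adding a small multiple of $|z-x|^2$ to $q$, we would find a coordinate ball $B$ centred at $x$ and a number $\delta>0$ such that $q$ is a barrier near $\overline B$ and $w<q-\delta$ on $\partial B$. By compactness $w_j<q-\delta$ on $\partial B$ for some $j$. The function which equals $\min(w_j,q-\delta)$ on $B$ and $w_j$ elsewhere is then a supersolution. Its value at $x$ is less than $w(x)$, a contradiction.
\end{proof}

Now let $T=\theta_\phi$ and $S=\eta_\psi$ be positive currents, where $\theta$ has big class, $\eta$ is K\"ahler and $\phi\leq\psi\leq0$. Put $\gamma:=\theta-\eta$, and assume that $\phi-\psi$ agrees with an usc function $F\leq0$ outside a pluripolar set.

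\begin{lem}\label{super}
Let $w$ be a supersolution for $(\gamma,F)$ and let $U:=P_\theta(\min(\phi,w+\psi))$. Then $U=\phi+O(1)$ and
$$\theta_U^n-n\,S\wedge\theta_U^{n-1}\leq\one_{\{U=\phi\}}T^n.$$
\end{lem}

\begin{proof}
Since $\phi\leq\psi$ we have $\phi-\sup|w|\leq U\leq\phi$. In view of Theorem \ref{contact}(b) it is enough to show that
\begin{equation}\label{off}
\one_{\{U<\phi\}}\theta_U^n\leq n\,S\wedge\theta_U^{n-1}.
\end{equation}
As $\eta$ is K\"ahler there are smooth $\eta$-psh functions $\psi_i$ decreasing to $\psi$ \cite{BK}. Let $S_i:=\eta_{\psi_i}$ and $U_i:=P_\theta(\min(\phi,w+\psi_i))$. The $U_i$ decrease to $U$, and we first prove that
\begin{equation}\label{offi}
\one_{\{U_i<\phi\}}\theta_{U_i}^n\leq n\,S_i\wedge\theta_{U_i}^{n-1}.
\end{equation}

By Theorem \ref{contact}(a) the left hand side is carried by $\{U_i=w+\psi_i\}$. On this set $w+\psi\leq\phi$, so up to a pluripolar set it lies in the compact set $\{w\leq F\}$. It is therefore covered, up to a pluripolar set, by finitely many sets
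$$E=V'\cap\{U_i=q+\psi_i\},$$
where $V'\Subset V$ are open and $q\geq w$ is a barrier on $V$. Multiplying $q+\psi_i$ by a cut-off function, and recalling that $U_i\leq0$, we get a smooth function $f\geq U_i$ on $X$ which equals $q+\psi_i$ on $V'$. Put $a:=\theta+dd^cf$. We apply Theorem \ref{contact}(c) to the forms $\theta+sS_i$, $s\geq0$, and compare coefficients in $s$. This gives
$$\one_E\,\theta_{U_i}^n=\one_E\,a^n,\qquad\one_E\,S_i\wedge\theta_{U_i}^{n-1}=\one_E\,S_i\wedge a^{n-1}.$$
At a point of $E$ we have $a\geq0$, because $f$ touches $U_i$ from above, while $a-S_i=\gamma+dd^cq$ has a negative eigenvalue. So either $a^n=0$, or $a>0$ and the semipositive form $S_i$ has an eigenvalue $>1$ with respect to $a$. In both cases $a^n\leq nS_i\wedge a^{n-1}$, and \eqref{offi} follows.

Fix $k$ and $l$, and let $h:=\chi(\phi/k)\min(\phi-U_l,1)$. For $i\geq l$ we have $U_i<\phi$ on $\{h>0\}$, so $h\,\theta_{U_i}^n\leq n\,h\,S_i\wedge\theta_{U_i}^{n-1}$. All the potentials involved are $\geq\phi-\sup|w|$, so Theorem \ref{conv} allows us to let $i\to\infty$. We get $h\,\theta_U^n\leq n\,h\,S\wedge\theta_U^{n-1}$. As $k$ and $l$ vary the sets $\{h>0\}$ cover $\{U<\phi\}$, which proves \eqref{off}.
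\end{proof}

A difference of quasi-psh functions is in general not usc, but this can be repaired by a small perturbation.

\begin{lem}\label{usc}
Let $\phi\leq\psi$ be quasi-psh. There is an $\omega$-psh function $\rho\leq0$ such that for each $\e>0$ the function $\phi+\e\rho-\psi$ agrees with an usc function $F\leq0$ outside a pluripolar set.
\end{lem}

\begin{proof}
By quasi-continuity there is a decreasing sequence of nonempty open sets $G_j$, with capacities tending to zero, such that $\phi$ and $\psi$ restrict to finite continuous functions on $X\setminus G_j$. Let $v_j$ be the global $\omega$-psh extremal function of $G_j$, normalized so that $\sup v_j=0$. By the comparison of the Monge-Amp\`ere and Alexander-Taylor capacities \cite{GZ05} we have $\sup_{G_j}v_j\to-\infty$. Passing to a subsequence we may assume that $v_j\leq-4^j$ on $G_j$. Then $\rho:=\sum_{j\geq1}2^{-j}v_j$ is $\omega$-psh and $\rho\leq-2^j$ on $G_j$.

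Let $E:=\{\rho>-\infty\}$ and $f:=\phi+\e\rho-\psi$. A point of $E$ lies outside $G_j$ for all large $j$. The restriction of $f$ to $E\setminus G_j$ is usc, and $f\leq-\e2^j$ on $E\cap G_j$. Hence $f|_E$ is usc, and we let $F$ be its smallest usc extension to $X$.
\end{proof}

\section{Proof of Proposition \ref{key}}

\begin{proof}
We normalize so that $\phi\leq\psi\leq0$, and take $\rho$ from Lemma \ref{usc}. Let $T_\e:=T+\e(\omega+dd^c\rho)$ and $S_\e:=S+\e\omega$. Then $T_\e-S_\e\preceq T-S$, and by multilinearity the intersection numbers of $T_\e,S_\e$ tend to those of $T,S$ as $\e\to0$. It is thus enough to treat the pair $T_\e,S_\e$. In other words, we may assume that we are in the situation of Lemma \ref{super}. We may also assume that
$$c:=(T^n)-n(T^{n-1}\cdot S)>0.$$

Let $w_j\downarrow w$ be given by Lemma \ref{perron}, and put
$$U_j:=P_\theta(\min(\phi,w_j+\psi)),\qquad\mu_j:=\theta_{U_j}^n-n\,S\wedge\theta_{U_j}^{n-1}.$$
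By Lemma \ref{super} and Theorem \ref{mono} the signed measures $\mu_j$ satisfy
\begin{equation}\label{muj}
\mu_j(X)=c,\qquad\mu_j\leq\one_{\{U_j=\phi\}}T^n.
\end{equation}
The sets $\{U_j=\phi\}$ decrease, so their intersection has $T^n$-measure at least $c$. It therefore contains a point where $\phi$ is finite. At this point $w_j\geq\phi-\psi>-\infty$ for all $j$. Hence $w$ is not identically $-\infty$, and so it is $\gamma$-psh.

Let $Q:=\gamma+dd^cw$ and $U:=w+\psi$, so that $\theta_U=Q+S$. Since $w\leq F$ we have $U\leq\phi$, which gives $Q\preceq T-S$. It also gives $U\leq U_j\leq w_j+\psi$, so $U_j$ decreases to $U$.

Put $\chi_k:=\chi(U/k)$. By \eqref{muj},
$$\int_X\chi_k\,\mu_j\geq c-\int_X(1-\chi_k)\,T^n.$$
Since $U_j\geq U$ and $\psi\geq U$ we can let $j\to\infty$ by Theorem \ref{conv}. Then we let $k\to\infty$ by dominated convergence. We arrive at
$$c\leq((Q+S)^n)-n(S\cdot(Q+S)^{n-1})=\sum_{l=0}^n(1-l)\binom nl(Q^{n-l}\cdot S^l)\leq(Q^n).$$
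As $(Q^n)\leq\vol(T-S)$ this finishes the proof.
\end{proof}

Let $D\in\mathcal C$ be effective and $\e>0$. Taking $T=Q_D$ and $S=\e\omega$ in Proposition \ref{key} we get
\begin{equation}\label{eps}
\vol(D-\e\omega)\geq\vol(D)-n\e\,(Q_D^{n-1}\cdot\omega).
\end{equation}

\section{The Alexandrov-Fenchel inequality}

For K\"ahler forms one proves Theorem \ref{D} by solving a Laplace equation, which makes a combination of $T_1$ and $T_2$ pointwise primitive. Doing so for regularizations of the $T_i$ would only give information about the cohomology classes. Instead we solve a resolvent equation. Its solution is uniformly bounded, and this lets us cut away the poles.

\begin{proof}[Proof of Theorem \ref{D}]
By multilinearity we may assume that $T_i=\theta^i+dd^c\phi_i\geq2\e\omega$ for some $\e>0$. By Demailly's regularization theorem (\cite{Dem}, \cite[Thm. 3.2]{DP}) there are quasi-psh functions $\phi_i^j\downarrow\phi_i$, smooth outside the analytic sets $\{\phi_i^j=-\infty\}$, with $T_i^j:=\theta^i+dd^c\phi_i^j\geq\e\omega$. We may assume that $\phi_i^j\leq-1$. Choose $A>0$ with $A\omega\geq\sum\theta^i$, and put
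$$\phi:=\sum_i\phi_i,\qquad H:=2A\omega+dd^c\big(\phi-\sqrt{-\phi}\,\big),\qquad\Theta:=T_3\wedge\dots\wedge T_n,\qquad D:=aT_1+bT_2,$$
where $a,b\in[-1,1]$. Define $\phi^j,H^j,\Theta^j,D^j$ in the same way from the $\phi_i^j$. By \eqref{H} below the $H^j$, and hence $H$, are positive currents $\geq\frac A2\omega$. We will show that
\begin{equation}\label{hodge}
(D^2\cdot\Theta)\leq\frac{(D\cdot H\cdot\Theta)^2}{(H^2\cdot\Theta)}.
\end{equation}
The right hand side vanishes for some $(a,b)\neq0$, so the quadratic form $(a,b)\mapsto(D^2\cdot\Theta)$ is then not positive definite. Its diagonal coefficients are positive, so its determinant is $\leq0$, which is the theorem.

Let $0<\lambda\leq1$, $r\geq1$ and $R\geq r+1$. In Steps 1--3 we fix $j$ and drop it from the notation, so that all our currents are smooth forms on the open set $X':=\{\phi>-\infty\}$. Constants $C$ are independent of $j,\lambda,r,R$, while constants $C_r$ may depend on $r$.

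\emph{Step 1: cut-off functions.} Let $G:=A\omega+dd^c\phi\geq\sum T_i$ and $\kappa:=\frac12|\phi|^{-1/2}\leq\frac12$. Then
\begin{equation}\label{H}
H=(1+\kappa)G+(1-\kappa)A\omega+\tfrac14|\phi|^{-3/2}d\phi\wedge d^c\phi.
\end{equation}
In particular $T_i\leq H$, $\pm D\leq H$ and $\pm dd^c\phi\leq2H$. The volume form $\mu:=H^2\wedge\Theta\leq H^n$ has mass at most $C$ on $X'$, by Theorem \ref{mono}. The function $\chi_R:=\chi(\phi/R)$ is supported in the compact set $\{\phi\geq-2R\}\subset X'$, where $d\phi\wedge d^c\phi\leq CR^{3/2}H$. Hence
\begin{equation}\label{cut}
\pm dd^c\chi_R\leq CR^{-1/2}H.
\end{equation}

\emph{Step 2: the resolvent equation.} Choose an open set $\Omega\Subset X'$ which contains $\{\phi\geq-2R\}$ and has smooth, possibly empty, boundary. Let $u$ be the smooth solution of the linear elliptic problem
$$(D+dd^cu)\wedge H\wedge\Theta=\lambda u\,\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
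and put $v:=\lambda u$. Since $|D\wedge H\wedge\Theta|\leq\mu$, the maximum principle gives $|v|\leq1$. Multiplying the equation by $u$ and integrating by parts we get
\begin{equation}\label{energy}
\int_\Omega du\wedge d^cu\wedge H\wedge\Theta\leq C/\lambda.
\end{equation}
Alexandrov's inequality for mixed discriminants gives $(D+dd^cu)^2\wedge\Theta\leq v^2\mu$ pointwise. By Stokes' theorem,
\begin{align*}
\int\chi_R\big((D+dd^cu)^2-D^2\big)\wedge\Theta&=\int dd^c\chi_R\wedge(2uD-du\wedge d^cu)\wedge\Theta,\\
\int\chi_R\,(v\mu-D\wedge H\wedge\Theta)&=\int u\,dd^c\chi_R\wedge H\wedge\Theta.
\end{align*}
By \eqref{cut}, \eqref{energy} and $|u|\leq1/\lambda$, both right hand sides are bounded in absolute value by $\delta:=C/(\lambda\sqrt R)$. Thus
\begin{equation}\label{two}
\int\chi_RD^2\wedge\Theta\leq\int\chi_Rv^2\mu+\delta,\qquad\Big|\int\chi_Rv\,\mu\Big|\leq\Big|\int\chi_RD\wedge H\wedge\Theta\Big|+\delta.
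\end{equation}

\emph{Step 3: $v$ is almost constant.} Extend $v$ by zero to a Lipschitz function on $X$. Let $m$ be its mean value with respect to $\omega^n$, and let $g:=(v-m)^2\leq4$. Since $\omega^{n-1}\leq CH\wedge\Theta$, the bound \eqref{energy} and the Poincar\'e inequality of $(X,\omega)$ give
\begin{equation}\label{g}
\int_Xg\,\omega^n\leq C\lambda,\qquad\int_\Omega dg\wedge d^cg\wedge H\wedge\Theta\leq C\lambda.
\end{equation}
We claim that
\begin{equation}\label{poinc}
\int\chi_r\,g\,\mu\leq C_r\sqrt\lambda.
\end{equation}
Let $\xi:=(\phi+2r+1)_+$, which has compact support in $\Omega$. We have
$$dd^c(\xi^3)+6A\xi^2\omega=3\xi^2(G+A\omega)+6\xi\,d\phi\wedge d^c\phi,$$
so \eqref{H} shows that
$$\xi^2T_i\leq\xi^2H\leq C_r\big(dd^c(\xi^3)+6A\xi^2\omega\big),\qquad d(\xi^3)\wedge d^c(\xi^3)\leq C_rH.$$
Let $B$ be one of $H,T_3,\dots,T_n$, and let $\Xi$ be obtained from $H\wedge\Theta$ by replacing any number of its factors by $\omega$. The form $\Xi$ is closed and $0\leq\Xi\leq CH\wedge\Theta$. By Stokes' theorem, the Cauchy-Schwarz inequality and \eqref{g},
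$$\int g\,dd^c(\xi^3)\wedge\Xi=-\int dg\wedge d^c(\xi^3)\wedge\Xi\leq C_r\sqrt\lambda,$$
and therefore
$$\int g\,\xi^2B\wedge\Xi\leq C_r\int g\,\xi^2\omega\wedge\Xi+C_r\sqrt\lambda.$$
Using this $n$ times we replace the factors of $\mu$ by $\omega$ one after the other. By \eqref{g} we get $\int g\,\xi^2\mu\leq C_r\sqrt\lambda$. Since $\chi_r\leq\xi^2$ this proves \eqref{poinc}.

\emph{Step 4: passing to the limit.} For any constant $m$ we have
$$\int\chi_Rv^2\mu\leq\int\chi_R(v-m)^2\mu+\frac{\big(\int\chi_Rv\,\mu\big)^2}{\int\chi_R\,\mu},$$
where the denominator is positive for large $R$. Together with \eqref{two} and \eqref{poinc} this yields
$$\int\chi_RD^2\wedge\Theta\leq C_r\sqrt\lambda+4\int(\chi_R-\chi_r)H^2\wedge\Theta+\frac{\big(|\int\chi_RD\wedge H\wedge\Theta|+\delta\big)^2}{\int\chi_RH^2\wedge\Theta}+\delta.$$
The function $u$ no longer appears. We now restore the index $j$ and let $j\to\infty$. The weights $\chi(\phi^j/R)$ and $\chi(\phi^j/r)$ converge in capacity, and all potentials are uniformly bounded where these weights are nonzero. So by Theorem \ref{conv} the last inequality holds for the original currents. Letting $R\to\infty$ we get
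$$(D^2\cdot\Theta)\leq C_r\sqrt\lambda+4\int_X(1-\chi_r)H^2\wedge\Theta+\frac{(D\cdot H\cdot\Theta)^2}{(H^2\cdot\Theta)}.$$
Finally we let $\lambda\to0$ and then $r\to\infty$, which gives \eqref{hodge}.
\end{proof}

Let $Q,T,S$ be positive currents. If all three dominate a K\"ahler form, then the sequences $(Q^k\cdot T^{n-k})$ and $(Q^k\cdot T^{n-1-k}\cdot S)$ are positive, and they are log-concave by Theorem \ref{D}. Hence
\begin{align}
(Q^n)(T^n)^{n-1}&\leq(Q\cdot T^{n-1})^n,\label{KT1}\\
(Q^{n-1}\cdot S)(T^{n-1}\cdot S)^{n-2}&\leq(Q\cdot T^{n-2}\cdot S)^{n-1}.\label{KT2}
\end{align}
Adding $\e\omega$ and letting $\e\to0$ we see that these inequalities hold for all positive $Q,T,S$.

\section{Orthogonality, differentiability and duality}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Write $D=\theta+dd^cf$, let $u:=P_\theta(f)$ and $Q:=Q_D=\theta_u$. For a difference $h$ of quasi-psh functions put
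$$\ell(h):=(Q^{n-1}\cdot dd^ch).$$
The functional $\ell$ is linear, and nondecreasing by Lemma \ref{order}(a). We must show that $\ell(f-u)=0$, and we know that $\ell(f-u)\geq0$.

\emph{Step 1.} Assume that $f$ is bounded from above. In this step $D$ may be any effective element of $\mathcal C$. Write $D=T_0-S_0$ with $T_0,S_0$ positive. Adding a multiple of $\omega$ to both, we may assume that the class of $Q+S_0$ is K\"ahler. For $0<t<1$ let
$$T:=Q+tT_0,\qquad S:=t(Q+S_0).$$
Then $T-S=\theta+dd^c((1-t)u+tf)$. This potential is bounded from above, so Proposition \ref{key} applies. It is also $\leq f$, so $T-S\preceq D$. We get
$$(Q^n)\geq\vol(T-S)\geq(T^n)-n(T^{n-1}\cdot S)=(Q^n)+nt\,\ell(f-u)+O(t^2).$$
Hence $\ell(f-u)=0$.

\emph{Step 2.} In general, since $D\in\mathcal V$, we can write $f=\phi-\psi$ with $\phi,\psi$ quasi-psh, where $S':=\omega'+dd^c\psi$ is a diffuse positive current for some K\"ahler form $\omega'\geq\theta$. Changing $\psi$, and then $\phi$, by a constant we may assume that $\psi,\phi,u\leq0$. Let $g:=f-u\geq0$ and let $k\geq1$. The function
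$$f_k:=\min\Big(u+\frac g{k+1},\,0\Big)$$
is bounded from above and satisfies $u\leq f_k\leq f$, so $P_\theta(f_k)=u$. By Step 1 we have $\ell(f_k-u)=0$. Furthermore
$$g-(k+1)(f_k-u)=(\phi+ku-\psi)_+\leq h_k:=\max(ku,\psi)-\psi.$$
Thus $\ell(g)\leq\ell(h_k)$, and it is enough to show that $\limsup_k\ell(h_k)\leq0$.

Consider the positive currents
$$R:=\omega'+dd^cu\geq Q,\qquad R_k:=\omega'+dd^c\max(u,\psi/k-1).$$
By locality the signed measures $R^{n-1}\wedge dd^ch_k$ and $R_k^{n-1}\wedge dd^ch_k$ both vanish on $\{ku<\psi\}$, and they agree on $\{u>\psi/k-1\}$. These two sets cover $X$ up to a pluripolar set, so the measures are equal. Since $0\leq h_k\leq-\psi$, Lemma \ref{order}(a) now gives
$$\ell(h_k)\leq(R^{n-1}\cdot dd^ch_k)=(R_k^{n-1}\cdot dd^ch_k)\leq(R_k^{n-1}\cdot\omega')-(R_k^{n-1}\cdot S').$$
We have $(1-1/k)\omega'\preceq\omega'+dd^c\psi/k\preceq R_k\preceq\omega'$. Also $(\omega'^{\,n-1}\cdot S')=(\omega'^{\,n})$, because $S'$ is diffuse. It follows that
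$$\ell(h_k)\leq\big(1-(1-1/k)^{n-1}\big)(\omega'^{\,n}),$$
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Let $D_t:=D+tG$ and $v(t):=\vol(D_t)$. By \eqref{eps} and Lemma \ref{order} there is a $\delta>0$ such that $v(t)>0$ for $|t|\leq2\delta$. For such $t$ let $Q_t:=Q_{D_t}$.

Let $|s|,|t|<\delta/2$ and $\lambda:=|t-s|/\delta$. Then $D_t=(1-\lambda)D_s+\lambda D_{s\pm\delta}$ for a suitable sign, so $(1-\lambda)Q_s\preceq Q_t$ by Lemma \ref{order}(c). The same holds with $s$ and $t$ interchanged. Hence $v(t)$ and $(Q_t^{n-1}\cdot R)$ are continuous near $t=0$ for each positive current $R$, and so is $(Q_t^{n-1}\cdot G)$.

By \eqref{KT1} and part (i),
$$v(t)^{1/n}v(s)^{1-1/n}\leq(Q_t\cdot Q_s^{n-1})\leq(D_t\cdot Q_s^{n-1})=v(s)+(t-s)(Q_s^{n-1}\cdot G).$$
Combining this with the inequality obtained by interchanging $s$ and $t$ we get
$$(t-s)\frac{(Q_t^{n-1}\cdot G)}{v(t)^{1-1/n}}\leq v(t)^{1/n}-v(s)^{1/n}\leq(t-s)\frac{(Q_s^{n-1}\cdot G)}{v(s)^{1-1/n}}.$$
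So $v$ is $C^1$ near $0$, with $v'(s)=n(Q_s^{n-1}\cdot G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{order}(a) shows that (i) implies (ii), and (iii) is a special case of (ii). Assume (iii), and let $t_0$ be the infimum of the $t$ for which $D+t\omega$ is effective. We have $t_0<\infty$ by Lemma \ref{order}(b). Suppose that $t_0>0$.

For $t>t_0$ we have $D+t\omega\succeq\frac12(t-t_0)\omega$, so $\vol(D+t\omega)>0$. With $R:=Q_{D+t\omega}$, Theorem \ref{C}(i) and (iii) give
$$\vol(D+t\omega)=(R^{n-1}\cdot D)+t(R^{n-1}\cdot\omega)\geq t_0(R^{n-1}\cdot\omega).$$
Taking $\e:=t_0/(2n)$ in \eqref{eps} we find that
$$\vol(D+(t-\e)\omega)\geq\tfrac12\vol(D+t\omega)>0.$$
For $t$ close to $t_0$ this contradicts the definition of $t_0$. Hence $t_0\leq0$, which is (i).
\end{proof}

\begin{remark}\label{smooth}
If $D$ is smooth, the currents $R$ used in this proof have minimal singularities in big classes, so the classes of the $\langle R^{n-1}\rangle$ lie in $\mathcal M$ \cite{BDPP,BEGZ}. This recovers the duality of $\mathcal E$ and $\mathcal M$.
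\end{remark}

\section{The optimal Morse inequality}

\subsection{Proof of the bounds}

\begin{proof}[Proof of Theorem \ref{B}(i) and (ii)]
If $T-S$ is effective then $Q:=Q_{T-S}$ satisfies $0\leq(Q\cdot T^{n-1})\leq s_0-s_1$, so the upper bound follows from \eqref{KT1}.

For the lower bound we may assume that $T$ is diffuse. Indeed, by Lemma \ref{order}, replacing $T$ by $\langle T\rangle$ preserves the $s_k$ and does not increase $\vol(T-S)$. We may also assume that $M:=M(s_0,s_1,s_2)>0$. Put $\sigma:=s_2/s_1$ if $s_1s_2>0$, and $\sigma:=0$ otherwise. Then
\begin{equation}\label{Mint}
M=s_0-ns_1\int_0^1(1-\sigma t)_+^{n-1}\,dt.
\end{equation}

The function $v(t):=\vol(T-tS)$ is nonincreasing, and $v(0)=s_0$. Let $\tau:=\sup\{t:v(t)>0\}$. By Theorem \ref{C} we have $\tau>0$, and $v$ is $C^1$ on $[0,\tau)$ with
$$v'(t)=-n(Q_t^{n-1}\cdot S),\qquad Q_t:=Q_{T-tS}.$$
Since $Q_t\preceq T-tS\preceq T$ we have
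$$(Q_t^{n-1}\cdot S)\leq s_1,\qquad0\leq(Q_t\cdot T^{n-2}\cdot S)\leq s_1-ts_2.$$
If $\sigma=0$ we use the first of these inequalities, and if $\sigma>0$ we insert the second in \eqref{KT2}. In both cases
$$v'(t)\geq-ns_1(1-\sigma t)_+^{n-1}.$$
By \eqref{Mint} it follows that $v(t)\geq M$ whenever $0\leq t\leq1$ and $t<\tau$.

It remains to show that $\tau>1$. Suppose not. Choose $\e>0$ with $n\e(T^{n-1}\cdot\omega)<M$, and $\delta>0$ with $\delta S\preceq\e\omega$. For $0\leq t<\tau$ the inequality \eqref{eps} gives
$$v(t+\delta)\geq\vol(T-tS-\e\omega)\geq M-n\e(T^{n-1}\cdot\omega)>0.$$
This is impossible for $t$ close to $\tau$, and so (i) is proved.

To get (ii) we apply (i) to K\"ahler forms in the classes $\alpha+\e[\omega]$ and $\beta+\e[\omega]$, whose difference is $\alpha-\beta$, and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Assume first that $T=\theta_\phi$ and $S=\theta_\psi$, and that $R:=\theta_{\max(\phi,\psi)}$ satisfies $(R^n)=(T^n)$. By \eqref{KT1} and Theorem \ref{mono} we get $(T^n)\leq(T^{n-1}\cdot S)\leq(R^n)$, so equality holds.

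Conversely, assume that the numbers $s_k=(T^{n-k}\cdot S^k)$ satisfy $s_0=s_1=s_n>0$. By Theorem \ref{D} they form a limit of positive log-concave sequences, so they are all equal. Theorem \ref{B} then gives
$$\vol(T-tS)=\vol(S-tT)=(1-t)^ns_0>0\qquad(0<t<1).$$
Thus the classes of $T-S$ and $S-T$ are both pseudoeffective, and hence zero. Write $T=\theta_\phi$ and $S=\theta_\psi$ with $\phi,\psi\leq0$, and define $R$ as above. Since $T-tS$ is effective there is a $(1-t)\theta$-psh function $u\leq0$ with $t\psi+u\leq\phi$. It follows that
$$t\max(\phi,\psi)+u+(1-t)\phi\leq\phi.$$
The left hand side is the potential, with respect to $(2-t)\theta$, of a positive current $\geq tR$. So $tR\preceq T+(1-t)A\omega$, where $A>0$ is such that $A\omega\geq\theta$. Taking $n$th powers and letting $t\to1$ we get $(R^n)\leq(T^n)$. The reverse inequality is Theorem \ref{mono}.
\end{proof}

\subsection{Extremal examples}

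\begin{proof}[Proof of Theorem \ref{B}(iii)]
For $2\leq k\leq n$ let $\lambda_k:=s_k/s_{k-1}$, and let $\lambda_1$ be a rational number with
$$s_2/s_1\leq\lambda_1\leq s_1/s_0.$$
By log-concavity such numbers exist, and $\lambda_1\geq\dots\geq\lambda_n>0$. Define $a>c\geq0$ by $a^n=s_1/\lambda_1$ and $c^n=a^n-s_0$. With $|x|:=x_1+\dots+x_n$, consider the polytopes
\begin{gather*}
\Delta:=\{x\in\R_{\geq0}^n:|x|\leq a\},\qquad K:=\{x\in\Delta:|x|\geq c\},\\
L:=\operatorname{conv}(0,a\lambda_1e_1,\dots,a\lambda_ne_n).
\end{gather*}
Let $V$ denote $n!$ times Lebesgue measure. The mixed volumes of the simplices $\Delta$ and $L$ are given by Shephard's formula \cite{She} (see also \cite{Huh}):
$$V(\Delta+tL)=a^n\sum_{k=0}^n\binom nk\lambda_1\cdots\lambda_k\,t^k\qquad(t\geq0).$$
We claim that $K+tL=(\Delta+tL)\cap\{|x|\geq c\}$. One inclusion is clear. For the other, let $x\in\Delta$ and $y\in tL$ with $|x|<c\leq|x+y|$. Choose $\nu\in(0,1]$ with $|x+\nu y|=c$. Then $x+\nu y\in K$ and $(1-\nu)y\in tL$, which proves the claim. Hence
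\begin{equation}\label{steiner}
V(K+tL)=V(\Delta+tL)-c^n=\sum_{k=0}^n\binom nks_k\,t^k.
\end{equation}

The normal fans of $K$ and $L$ are rational. Let $X$ be a smooth projective toric variety whose fan refines both. We use the standard dictionary between torus invariant divisors and polytopes \cite{Ful}, which extends to $\R$-divisors by continuity. The polytopes $K$ and $L$ define nef classes $\alpha$ and $\beta$ on $X$, and \eqref{steiner} says that $(\alpha^{n-k}\cdot\beta^k)=s_k$ for all $k$. Since the rays of the fan include the facet normals of $K$, the polytope of $\alpha-\beta$ is
$$\{x:x+L\subset K\}=\{x\in\R^n_{\geq0}:c\leq|x|\leq a(1-\lambda_1)\}.$$
Therefore
$$\vol(\alpha-\beta)=\big(a^n(1-\lambda_1)_+^n-c^n\big)_+=\Big(s_0-\frac{s_1}{\lambda_1}\big(1-(1-\lambda_1)^n_+\big)\Big)_+.$$
For $\lambda_1=s_2/s_1$ this is $M(s_0,s_1,s_2)_+$, and for $\lambda_1=s_1/s_0$ it is $s_0(1-s_1/s_0)_+^n$.
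\end{proof}

\begin{remark}
As $\lambda_1$ varies, the volumes in these examples are dense in the interval between the two bounds. So Theorem \ref{B} describes, up to closure, all the values that $\vol(\alpha-\beta)$ can take for given positive rational intersection numbers.
\end{remark}

\end{document}
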